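# The weak error of the Riesz gas: sharp rates and the breakdown of the $1/N$ expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu^N_t$ be the empirical measure of $N$ Brownian particles on $\mathbb T^d$ with mean-field repulsion $|x|^{-s}$, $0<s<d$, started from independent positions, and let $\mu_t$ be its McKean–Vlasov limit. For smooth functionals $\Phi$ and every $s\ne d/2$ we determine the leading term of the weak error:
$$\mathbb E\Phi(\mu^N_t)-\Phi(\mu_t)=\frac{C_1+o(1)}{N^{q}},\qquad q=\min\Big(1,\frac ds-1\Big).$$
At $s=d/2$ the error is $O(\log N/N)$. For $s>d/2$ the expansion in powers of $1/N$ therefore fails at its first term. That term is replaced by a local pressure correction with an explicit virial coefficient. We also find the exact asymptotics of the relative entropy for $s>d/2$, and show that $s=2d/3$ is the threshold for the central limit theorem around $\mu_t$. No cutoff or smallness condition is used.

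## 1 Introduction

This paper determines the bias of the particle approximation for Coulomb and Riesz interactions. On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge1$, consider
$$dX^i_t=-\frac1N\sum_{j\ne i}\nabla g(X^i_t-X^j_t)\,dt+\sqrt2\,dW^i_t,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},\tag{1.1}$$
where the $X^i_0$ are i.i.d. with law $\mu_0$. The limiting equation is
$$\partial_t\mu=\Delta\mu+\operatorname{div}(\mu\nabla g*\mu).\tag{1.2}$$
Two assumptions are in force throughout.

**(R)** The potential $g$ is even and smooth away from $0$. For some $\theta>0$ and $0<s<d$, the function $g-\theta|x|^{-s}$ is smooth near $0$.

**(Reg)** $(\mu_t)_{t\le T}$ is a smooth positive probability solution of (1.2).

For smooth positive data, (Reg) always holds for some $T>0$. See [4] for global solutions with the periodic Riesz potential, $d-2\le s<d$.

For smooth coefficients, Chassagneux, Szpruch and Tse [3] expanded the weak error in powers of $1/N$ and left irregular interactions open. Our main result, Theorem 2.5, shows that the first term of their expansion survives for $s<d/2$, whereas for $s>d/2$
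$$\mathbb E\Phi(\mu^N_t)-\Phi(\mu_t)=N^{1-d/s}\Big(\Big\langle\frac{\delta\Phi}{\delta m}(\mu_t),\nu_t\Big\rangle+o(1)\Big).$$
Here $\nu_0=0$ and
$$\partial_t\nu=\Delta\nu+\operatorname{div}(\nu\nabla g*\mu+\mu\nabla g*\nu)+B\,\Delta(\mu^2).\tag{1.3}$$
With $V(z)=\theta|z|^{-s}$ and $v_d$ the volume of the unit ball, the coefficient is
$$B=\frac12\int_{\mathbb R^d}(1-e^{-V}-V)\,dz=\frac{v_d}2\,\theta^{d/s}\,\Gamma\Big(1-\frac ds\Big)<0.$$
The correction is created by pairs at distance $N^{-1/s}$. For the Coulomb interaction the rate is $1/N$ in dimension three and $N^{-2/(d-2)}$ in dimension $d\ge5$.

Weak expansions and sharp local estimates for regular interactions have been developed further in [6, 11, 15]. For singular interactions the main tools are the relative entropy method of Jabin and Wang [10], the modulated energy of Serfaty [16], and the modulated free energy of Bresch, Jabin and Wang [1]. Combined with optimal commutator estimates [4, 9, 13], they bound the modulated free energy per particle by $N^{s/d-1}$. The exponent is optimal for the underlying pointwise inequalities. We show that the diffusion has a strictly better rate.

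Closest to the present work is the bounded-entropy estimate of Delgadino and Gvalani for the log gas [7]. To our recollection it has been extended by them and Rosenzweig to $s<d/2$, and we claim no priority for the entropy bound in that range. Correlation and fluctuation results for other singular kernels appear in [8, 18]. We know of no earlier identification of the weak error, or of the fluctuation threshold, for $s>d/2$.

The proof has three ingredients.

1. Revealing the particles one at a time gives a sharp bound for every kernel dominated by $|x-y|^{-s}$, with no commutator structure. Sequential conditioning was used for bounded kernels in [12].
2. A refined bound controls close pairs and larger clusters by the excess free energy over local equilibrium. This excess is propagated in the spirit of Yau [19].
3. Independent data are not in local equilibrium. We show that their excess is dissipated on the time scale $N^{-2/s}$, through a lower bound on the dissipation as in [14].

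The appearance of a pressure agrees with Varadhan's hydrodynamic limit for short-range potentials [17] and with the formal asymptotics of [2].

We obtain the first term only, on a finite horizon. At $s=d/2$ we prove the upper bound but do not identify the constant.

### 1.1 Romberg extrapolation

Write $E_N=\mathbb E\Phi(\mu^N_t)$. For $s>d/2$, the usual combination $2E_{2N}-E_N$ retains the fraction $2^{1-q}-1$ of the leading error, so it does not improve the order. For every $s\neq d/2$, Theorem 2.5 gives the correct weights:
$$\frac{2^qE_{2N}-E_N}{2^q-1}=\Phi(\mu_t)+o(N^{-q}).$$

**Notations.** We write $|x|$ for the distance to $0$ on the torus, $x_{ij}=x_i-x_j$, and $\bar\mu=\sup_{t,x}\mu_t(x)$. Set
$$a=N^{-1/s},\qquad \Theta(u)=e^{-u}-1+u,\qquad 
\lambda=\begin{cases}1,&s<d/2,\\ \log N,&s=d/2,\\ N^2a^d=N^{2-d/s},&s>d/2.\end{cases}$$
Constants $c,C>0$ may depend on $g,\mu,T$ and the test functions, but not on $N$. The relation $|k|\le\rho$ means $|k(x,y)|\le\rho(x-y)$.

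## 2 Method of weak error expansion

### 2.1 Functionals and pair statistics

We call $\Phi:\mathcal P(\mathbb T^d)\to\mathbb R$ *smooth* if it has two linear functional derivatives, in the sense of [3], whose spatial derivatives of all orders are jointly continuous. Taylor's formula then reads
$$\Phi(m)-\Phi(\mu)=\Big\langle\frac{\delta\Phi}{\delta m}(\mu),m-\mu\Big\rangle+\int_0^1(1-r)\Big\langle\frac{\delta^2\Phi}{\delta m^2}\big(\mu+r(m-\mu)\big),(m-\mu)^{\otimes2}\Big\rangle dr.\tag{2.1}$$
The last term is at most $C\|m-\mu\|_{H^{-d}}^2$ in absolute value.

Fix a time and write $\mu=\mu_t$. All static estimates below are uniform in $t$. For a symmetric kernel $k$, let $k_1(x)=\int k(x,y)\mu(dy)$, $k_0=\int k_1d\mu$, and
$$\bar k(x,y)=k(x,y)-k_1(x)-k_1(y)+k_0,\qquad U[k]=\frac1N\sum_{i<j}\bar k(x_i,x_j).$$
Then
$$\frac1N\sum_{i<j}k(x_i,x_j)=U[k]+\frac{N-1}N\sum_i\Big(k_1(x_i)-\frac{k_0}2\Big).\tag{2.2}$$

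Let $F$ be a symmetric probability density on $(\mathbb T^d)^N$ with $H=H(F|\mu^{\otimes N})<\infty$ and $\mathbb E|x_{12}|^{-s}<\infty$. For even $\rho\ge0$ put
$$u(k)=\mathbb E\,U[k],\qquad [F]_\rho=\sup\{|u(k)|:\ |k|\le\rho\}.$$
For continuous $k$,
$$\frac N2\big\langle k,(\mu^N-\mu)^{\otimes2}\big\rangle=U[k]+\frac1{2N}\sum_i\bar k(x_i,x_i).\tag{2.3}$$
The $H^{-d}$ norm has a continuous kernel. Hence (2.3) and (2.2) give
$$N\,\mathbb E\|\mu^N-\mu\|^2_{H^{-d}}\le C(1+[F]_1),\qquad \mathbb E\rho(x_{12})\le C\|\rho\|_{L^1}+\frac CN[F]_\rho.\tag{2.4}$$

Define $\phi^k_j(y)=\frac1N\sum_{i<j}\bar k(x_i,y)$, so that $\int\phi^k_jd\mu=0$ and $U[k]=\sum_j\phi_j^k(x_j)$. Suppose that $f_j(y)$ is bounded below and depends on $x_1,\dots,x_{j-1}$. The chain rule for entropy, the Gibbs variational inequality and $\log z\le z-1$ give
$$H+\sum_j\mathbb Ef_j(x_j)\ \ge\ -\sum_j\mathbb E\int(e^{-f_j}-1)\,d\mu.\tag{2.5}$$

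**Lemma 2.1.** *If $|k|\le\rho$ and $\rho^\sharp=\bar\mu\,\rho*\rho+\bar\mu^2\|\rho\|_{L^1}^2$, then*
$$\sum_j\mathbb E\int(\phi^k_j)^2d\mu\le C\|\rho\|_{L^2}^2+[F]_{\rho^\sharp}.$$

*Proof.* Expand the square. The diagonal terms contribute at most $C\|\rho\|^2_{L^2}$. Moreover $\int\bar k(x,y)\bar k(x',y)\mu(dy)=\overline{k^\sharp}(x,x')$, where
$$k^\sharp(x,x')=\int k(x,y)k(x',y)\mu(dy)-k_1(x)k_1(x').$$
The off-diagonal terms therefore sum to $\frac{2(N-2)}{3N}u(k^\sharp)$, and $|k^\sharp|\le\rho^\sharp$. ∎

We next separate the singular part of $g$. Let $m$ be smooth and positive, with $m(r)=1$ for $r\le1$ and $m(r)=r^{s-d-1}$ for $r\ge2$. Let $\chi_0$ be a radial cutoff equal to $1$ on $\{|x|\le1/4\}$ and supported in $\{|x|<1/2\}$. Set
$$\omega(x)=\theta|x|^{-s}m(|x|/\delta)\chi_0(x)+\delta^{d-s}.$$
Uniformly in small $\delta$, this function is comparable to $\min(|x|^{-s},\delta^{d+1-s}|x|^{-d-1})+\delta^{d-s}$. The latter is radially decreasing and doubling, with integral $O(\delta^{d-s})$. Since $\max(|y|,|x-y|)\ge|x|/2$, it follows that
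$$\rho^\sharp\le C\|\rho\|_{L^1}\,\omega\qquad\text{for }0\le\rho\le2\omega,\tag{2.6}$$
with $C$ independent of $\delta$. We fix $\delta$ so small that
$$\bar\mu\|\omega\|_{L^1}\le\epsilon,\qquad\omega^\sharp\le\epsilon\,\omega,\qquad\epsilon=1/40.\tag{2.7}$$
Now $g-\omega$ is smooth, $\omega\asymp|x|^{-s}$ and $|x||\nabla\omega|\le C\omega$. The modulated free energy is
$$\mathcal E=H+u(\omega)=\int F\log\frac FM,\qquad M=\mu^{\otimes N}e^{-U[\omega]}.$$
The measure $M$ is not normalised.

### 2.2 Static estimates

**Proposition 2.2.** *For $0<s<d$ we have $[F]_\omega\le2\mathcal E+C\lambda$ and $H\le3\mathcal E+C\lambda$. If $|k|\le\omega/2$, then*
$$\int e^{-U[k]}M\le e^{C\lambda},\qquad \mathbb E|U[k]|\le\mathcal E+C\lambda.\tag{2.8}$$

*Proof.* Let $|k|\le\omega$ and $w=\omega+k$. Then $0\le w\le2\omega$, so $\phi_j^w\ge-4\epsilon\geq-1$. Split $w=w'+w''$, where $w''=w\mathbf 1_{|x-y|\le a}$. Since $\Theta(u)\le\min(u^2,|u|)$ for $u\ge-1$,
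$$\Theta(\phi^w_j)\le4(\phi^{w'}_j)^2+2|\phi_j^{w''}|.$$
We have $\sum_j\int|\phi^{w''}_j|d\mu\le CNa^{d-s}\le C\lambda$ and $\int_{|x|>a}\omega^2\le C\lambda$. Apply (2.5) with $f_j=\phi_j^w$, then Lemma 2.1 and (2.7):
$$\mathcal E+u(k)\ge-C\lambda-16\epsilon[F]_\omega.$$
Taking the infimum over $k$ proves the first bound, because $[F]_\omega<\infty$. The second follows from $H=\mathcal E-u(\omega)$.

For $|k|\le\omega/2$ we now know that $\mathcal E+u(k)\ge-C\lambda$ for every $F$. The choice $F\propto e^{-U[k]}M$ gives the first part of (2.8). The entropy inequality gives the second. ∎

For the rest of this subsection let $s>d/2$. Define
$$P(w)=\frac{N^2}2\iint\Theta(w/N)\,d\mu^{\otimes2},\qquad \mathcal D=\mathcal E+P(\omega),$$
$$e(k)=\frac N2\iint k\,(e^{-\omega/N}-1)\,d\mu^{\otimes2},\qquad Q(k)=\iint k^2e^{-\omega/2N}dx\,dy.$$
For $|k|\le\omega$, the quantities $P(\omega+k)$, $|e(k)|$ and $Q(k)$ are $O(\lambda)$. Scaling and dominated convergence give, weakly as measures,
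$$\lambda^{-1}N^2\,\Theta(\omega/N)\to\Big(\int_{\mathbb R^d}\Theta(V)\Big)\delta_0=-2B\,\delta_0.\tag{2.9}$$

Let $L=\log N$, $\ell=aL$ and $\zeta(x)=\min(1,\ell/|x|)^{s+1}$. For $i\neq j$ set
$$\iota_{ij}=\mathbf 1\Big\{\sum_{l\ne i,j}\zeta(x_{jl})<\tfrac12\Big\}.$$
This indicator does not depend on $x_i$. If it equals $1$, no third particle lies within $\ell$ of $x_j$. Call the ordered pair $(i,j)$ *crowded* if $|x_{ij}|\le\ell$ and $\iota_{ij}=0$, and put
$$\mathcal T=\frac1N\,\mathbb E\!\!\sum_{(i,j)\text{ crowded}}\!\!\omega(x_{ij}),\qquad \mathcal N=\mathbb E\,\#\{i:\ (i,j)\text{ is crowded for some }j\}.$$

**Proposition 2.3.** *Let $s>d/2$ and $A>0$. Uniformly over $F$ with $\mathcal E\le A\lambda$ and over $|k|\le\omega/2$,*
$$[F]_1+\mathcal T\le C\mathcal D+o(\lambda),\qquad\mathcal N=o(\lambda),\tag{2.10}$$
$$|u(k)-e(k)|\le C\mathcal D+CQ(k)+o(\lambda).\tag{2.11}$$
*In particular $\mathcal D\ge-o(\lambda)$.*

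*Proof.* By Proposition 2.2, $H+[F]_\omega\le C\lambda$. Subadditivity of entropy and Pinsker's inequality bound the marginals:
$$\|F_n-\mu^{\otimes n}\|_{L^1}\le C(\lambda/N)^{1/2}\le CN^{-c},\qquad n\le3.\tag{2.12}$$
Choose $s'\in(s,\min(s+1,d))$. Then $\|\zeta\|_{L^1}\le C\ell^{s'}$ and $\zeta\le C\ell^s\omega$, so (2.4) gives
$$\mathbb E\sum_{l\ne i}\zeta(x_{il})\le C(N\ell^{s'}+\ell^s\lambda)\le CN^{-c}.\tag{2.13}$$
Write $w=\omega+k$ and $\phi_j=\phi_j^w$.

*Part 1: crowded pairs.* Let $\mathcal C_j$ be the set of $i<j$ with $\sum_{l<j,\,l\ne i}\zeta(x_{il})\ge\frac14$. Let $D_j$ be the union of the closed balls of radius $\ell$ around these $x_i$. Put
$$\beta_j(y)=\frac1{2N}\sum_{i\in\mathcal C_j}\omega(x_i-y)\mathbf 1_{|x_i-y|\le\ell}+(\log L)\mathbf 1_{D_j}(y),\qquad f_j=\phi_j-\beta_j.$$
Since $w\ge\omega/2$, we have $f_j\ge-1-\log L$. Therefore
$$\int(e^{-f_j}-1)d\mu\le\int\Theta(\phi_j)d\mu+3L\,\mu(D_j).$$
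By (2.13), $L\sum_j\mathbb E\mu(D_j)\le CLN^{2-c}\ell^d=o(\lambda)$.

Suppose $j-1\ge3N/4$. By symmetry, $\mathbb E\beta_j(x_j)$ can be computed with particle $1$ in place of $j$ and a uniformly random set of $j-1$ predecessors. Let $(1,i)$ be crowded. Then $i$ is a predecessor with probability at least $3/4$. Given this, the other predecessors form a uniform subset containing at least half of the remaining indices. Such a subset carries at least half of $\sum_{l\ne1,i}\zeta(x_{il})$ with probability at least $1/2$, because its complement can be enlarged to a set with the same law. Thus $\sum_j\mathbb E\beta_j(x_j)\ge c(\mathcal T+\mathcal N\log L)$, and (2.5) yields
$$\mathcal E+u(k)\ge c(\mathcal T+\mathcal N\log L)-\sum_j\mathbb E\int\Theta(\phi_j)d\mu-o(\lambda).\tag{2.14}$$

*Part 2: the last sum.* Split $w=w^{\rm in}+w^{\rm mid}+w^{\rm out}$ at the distances $\ell$ and $1/L$. Write $\phi_j=S_j+\phi'_j+\phi''_j$, where
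$$S_j(y)=\frac1N\sum_{i<j}w^{\rm in}(x_i,y)\ge0,\qquad\phi''_j=\phi_j^{w^{\rm out}},\qquad\phi'_j=\phi_j^{w^{\rm mid}}+O(\ell^{d-s}).$$
As $\phi_j\ge-1$, Taylor's formula gives
$$\Theta(\phi_j)\le\Theta(S_j)+\min(S_j,1)(|\phi_j'|+|\phi_j''|)+3(\phi'_j)^2+3(\phi''_j)^2.$$
We estimate these terms in turn.

If $n(y)$ particles lie within $\ell$ of $y$, then
$$\Theta(S_j(y))\le\sum_{i<j}\Theta\big(w(x_i,y)/N\big)+(n(y)-1)_+.$$
By (2.13), a given particle has a neighbour within $2\ell$ with probability $O(N^{-c})$. Hence $\mathbb E\int(n-1)_+d\mu\le CN^{1-c}\ell^d$. Together with (2.12), this gives
$$\sum_j\mathbb E\int\Theta(S_j)d\mu\le P(w)+o(\lambda).$$

Lemma 2.1 and (2.6) give
$$\sum_j\mathbb E\int(\phi_j')^2d\mu\le C\big(\ell^{d-2s}+L^{s-d}\lambda+N\ell^{2(d-s)}\big)=o(\lambda).$$
Since $\min(S,1)^2\le C\Theta(S)$, the cross term with $\phi'_j$ is $o(\lambda)$ by Cauchy–Schwarz.

For $i<j$ and fixed $z$, expand $\phi_j''(x_i+z)^2$. Terms with three distinct indices have mean zero under $\mu^{\otimes3}$. Thus (2.12) gives $\mathbb E|\phi_j''(x_i+z)|\le CL^sN^{-c}$. The function $S_j$ is supported within $\ell$ of the particles, so the cross term with $\phi''_j$ is at most $CL^sN^{2-c}\ell^d=o(\lambda)$.

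Finally, let $\omega_*=\min(\omega,L^{3s})$ and $\rho=\frac32\omega\mathbf 1_{|x|>1/L}$. Then $\rho^\sharp\le\min(3\epsilon\omega,CL^{2s})\le3\epsilon\omega_*$ for large $N$. Lemma 2.1 gives
$$\sum_j\mathbb E\int(\phi_j'')^2d\mu\le3\epsilon[F]_{\omega_*}+o(\lambda).$$

*Part 3: conclusion.* Taylor's formula gives $P(\omega+k)\le P(\omega)-e(k)+CQ(k)$. So (2.14) becomes
$$\mathcal D+u(k)-e(k)\ge c(\mathcal T+\mathcal N\log L)-CQ(k)-9\epsilon[F]_{\omega_*}-o(\lambda).\tag{2.15}$$
If $|k|\le\omega_*/2$, then $|e(k)|+Q(k)\le CL^{6s}=o(\lambda)$. Optimising over these kernels,
$$\big(\tfrac12-9\epsilon\big)[F]_{\omega_*}+c(\mathcal T+\mathcal N\log L)\le\mathcal D+o(\lambda).$$
This proves (2.10), since $\omega_*\ge c$ and $\mathcal D\le C\lambda$. Inserting it into (2.15) for $\pm k$ proves (2.11). ∎

### 2.3 Expansion along the dynamics

From now on $F_t$ is the law of (1.1), and all quantities at time $t$ refer to $(F_t,\mu_t)$. The next theorem is proved in Section 3.

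**Theorem 2.4.** *The particles almost surely do not collide, and the following hold.*

1. *For $0<s<d$, $\ \sup_{t\le T}\mathcal E(t)\le C\lambda$.*
2. *For $s<d/2$, the quantity $\mathcal E_K=\int F\log(1+F/(KM))$ tends to $0$ as $K\to\infty$, uniformly in $N$ and $t\le T$.*
3. *For $s>d/2$ and each $t\in(0,T]$, $\ \mathcal D(t)=o(\lambda)$.*

For smooth $\varphi$, let
$$k^\varphi(x,y)=-\nabla g(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y)),$$
so that $|k^\varphi|\le C\omega$. Given $t$ and $\varphi$, solve backwards
$$\partial_r\varphi_r+\Delta\varphi_r-(\nabla g*\mu_r)\cdot\nabla\varphi_r+g*\operatorname{div}(\mu_r\nabla\varphi_r)=0,\qquad\varphi_t=\varphi.$$
The last two terms equal $(k^{\varphi_r})_1$. They form an operator of order $\max(1,2-d+s)<2$. Duhamel's formula in Sobolev spaces therefore gives a unique smooth solution, and the same is true for (1.3). By duality,
$$\langle\varphi,\nu_t\rangle=B\int_0^t\!\!\int\mu_r^2\,\Delta\varphi_r\,dx\,dr.\tag{2.16}$$
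Itô's formula, symmetrisation and (2.2) give
$$\langle\varphi,\mu^N_t-\mu_t\rangle=\frac{\mathcal G_N}{\sqrt N}+\frac1N\int_0^tU_r[k^{\varphi_r}]\,dr-\frac1N\int_0^t\Big\langle(k^{\varphi_r})_1-\frac{(k^{\varphi_r})_0}2,\ \mu^N_r\Big\rangle dr,\tag{2.17}$$
where the last integrand is bounded and
$$\mathcal G_N=\sqrt N\langle\varphi_0,\mu_0^N-\mu_0\rangle+\sqrt{2/N}\sum_i\int_0^t\nabla\varphi_r(X^i_r)\cdot dW^i_r.$$
By Theorem 2.4(1), Proposition 2.2 and (2.4), $\mu^N_r\to\mu_r$ in probability. The classical and martingale central limit theorems then show that the centred variable $\mathcal G_N$ converges in law to a Gaussian with variance
$$\sigma_t^2(\varphi)=\operatorname{Var}_{\mu_0}(\varphi_0)+2\int_0^t\langle|\nabla\varphi_r|^2,\mu_r\rangle\,dr.$$

### 2.4 The main result

**Theorem 2.5 (Weak error of the Riesz gas).** *Assume (R) and (Reg). Let $\Phi$ and $\varphi$ be smooth.*

1. *For every $0<s<d$ and uniformly in $t\le T$,*
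$$|\mathbb E\Phi(\mu^N_t)-\Phi(\mu_t)|\le C\lambda/N,\qquad H(F_t|\mu_t^{\otimes N})\le C\lambda.$$
2. *If $s<d/2$, then $N\big(\mathbb E\Phi(\mu^N_t)-\Phi(\mu_t)\big)$ converges to a finite limit.*
3. *If $s>d/2$ and $t\in(0,T]$, then*
$$N^{d/s-1}\big(\mathbb E\Phi(\mu^N_t)-\Phi(\mu_t)\big)\to\Big\langle\frac{\delta\Phi}{\delta m}(\mu_t),\nu_t\Big\rangle,$$
$$N^{d/s-2}H(F_t|\mu_t^{\otimes N})\to\frac{v_d}2\,\theta^{d/s}\,\Gamma\Big(2-\frac ds\Big)\int\mu_t^2.$$
4. *If $s\le2d/3$, then $\sqrt N\langle\varphi,\mu^N_t-\mu_t\rangle$ converges in law to a Gaussian of variance $\sigma_t^2(\varphi)$. Its mean is $0$ for $s<2d/3$ and $\langle\varphi,\nu_t\rangle$ for $s=2d/3$. If $s>2d/3$, then*
$$N^{d/s-1}\langle\varphi,\mu^N_t-\mu_t\rangle\to\langle\varphi,\nu_t\rangle\quad\text{in }L^1.$$

Since $\nu_t=tB\Delta(\mu_0^2)+O(t^2)$, the correction is nonzero for small $t>0$ unless $\mu_0$ is uniform. The exponent in (3) and the threshold in (4) are therefore sharp.

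*Proof.* *Statement (1).* Theorem 2.4(1), Proposition 2.2 and (2.4) give
$$H+\mathbb E|U_r[k^{\varphi_r}]|+N\mathbb E\|\mu^N_r-\mu_r\|^2_{H^{-d}}\le C\lambda.$$
Use (2.1) and (2.17) with $\varphi=\frac{\delta\Phi}{\delta m}(\mu_t)$. The same bound proves (4) for $s<2d/3$, since then $\lambda=o(\sqrt N)$.

*Statements (3) and (4).* Let $s>d/2$, $t>0$ and $|k|\le\omega$. Apply (2.11) to $\kappa k$, use Theorem 2.4(3), and let $N\to\infty$ and then $\kappa\to0$. This gives $u(k)=e(k)+o(\lambda)$.

To obtain convergence in $L^1$, let $Z=U[k]-e(k)$ and $\varsigma=\frac12(\operatorname{sgn}Z-\mathbb E\operatorname{sgn}Z)$. The symmetric densities $F^\pm=(1\pm\varsigma)F$ satisfy
$$\mathcal E(F^+)+\mathcal E(F^-)\le2\mathcal E(F)+2\log2.$$
Each term on the left is at least $-C\lambda$, so both are $O(\lambda)$. Proposition 2.3 gives $\mathcal D(F^\pm)\ge-o(\lambda)$, and hence $\mathcal D(F^\pm)=o(\lambda)$. The previous argument shows that $\mathbb E[(1\pm\varsigma)Z]=o(\lambda)$. Consequently
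$$\mathbb E|U[k]-e(k)|=o(\lambda).$$

The smooth part $g-\omega$ contributes $O(1)$ to $e(k^\varphi)$. For the remaining part we integrate by parts, and the boundary term at the diagonal vanishes because $s<d$. By (2.9),
$$e(k^\varphi)=-N^2\iint\Theta\Big(\frac{\omega(x-y)}N\Big)\operatorname{div}(\mu\nabla\varphi)(x)\,\mu(y)\,dx\,dy+O(1)=\lambda B\int\mu^2\Delta\varphi+o(\lambda).$$
Dominated convergence in time, (2.16) and (2.17) now yield
$$\langle\varphi,\mu^N_t-\mu_t\rangle=\frac{\mathcal G_N}{\sqrt N}+\frac\lambda N\big(\langle\varphi,\nu_t\rangle+o_{L^1}(1)\big).$$
This completes (4). By (2.4) and (2.10), the remainder in (2.1) has expectation $o(\lambda/N)$, which proves the first limit in (3). For the second,
$$H=\mathcal D-P(\omega)-u(\omega)=\frac\lambda2\int\mu^2\int_{\mathbb R^d}(1-e^{-V}-Ve^{-V})+o(\lambda).$$
The last integral, like $B$, is evaluated by $\int f(V)=v_d\theta^{d/s}\int_0^\infty f'(w)w^{-d/s}dw$, where $f(0)=0$.

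*Statement (2).* Here $\lambda=1$. Let $Z=|U[k]|$ with $|k|\le\omega/4$, so that $\int e^{2Z}M\le C$ by (2.8). At each point, either $Z\le\log(1+F/(KM))$ or $F\le Ke^ZM$. Hence, for $R\ge1$,
$$\mathbb E[Z\mathbf 1_{Z>R}]\le\mathcal E_K+CKRe^{-R}.$$
By Theorem 2.4(2), the variables $U[k]$ with $|k|\le C\omega$ are uniformly integrable. Similarly, Hölder's inequality and (2.8) with $k=\omega/2$ give, for every event $A$,
$$F(A)\le\mathcal E_K/\log2+CK\,\mu^{\otimes N}(A)^{1/3}.$$
Also $\|U[k]\|_{L^2(\mu^{\otimes N})}\le C\|k\|_{L^2}$. Together these facts show that $\sup_N\mathbb E|U[k]|\to0$ as $\|k\|_{L^2}\to0$ with $|k|\le C\omega$.

Since $\omega\in L^2$, the kernel $k^{\varphi_r}$ is an $L^2$ limit of symmetric trigonometric polynomials bounded by $C\omega$: cut it off near the diagonal, then approximate uniformly. For such a polynomial $k$, the variable $U[k]$ converges in law by (2.3) and statement (4). Its expectation converges by uniform integrability. Thus $u_r(k^{\varphi_r})$ converges for each $r$, and (2.17) shows that $N\mathbb E\langle\varphi,\mu_t^N-\mu_t\rangle$ converges.

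Finally, $N\|\mu^N_t-\mu_t\|^2_{H^{-d}}$ is uniformly integrable by (2.3). We may therefore freeze the second derivative in (2.1) at $\mu_t$. After multiplication by $N$, the expectation of that term converges by the same argument. ∎

## 3 Proof of Theorem 2.4

### 3.1 Regularisation and the free energy identity

Let $\Lambda$ be smooth, concave and nondecreasing, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. Put
$$\omega^\eta=\eta^{-1}\Lambda(\eta\omega),\qquad g^\eta=g-\omega+\omega^\eta.$$
The particle system for the smooth potential $g^\eta$ agrees with (1.1) until some $\omega(X^i-X^j)$ reaches $1/\eta$.

Let $G^\eta=\frac1N\sum_{i<j}g^\eta(x_{ij})$. The measure $e^{-G^\eta}dx$ is invariant for the regularised system. For fixed $N$, and uniformly in $\eta$, the function $G^\eta$ is bounded below and its first two derivatives are bounded by a polynomial in $|G^\eta|$. Itô's formula and Doob's inequality give
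$$\int\mathbb E_x\sup_{t\le T}|G^\eta(X_t)|\,e^{-G^\eta(x)}dx\le C_N.$$
As $G^\eta$ increases when $\eta\downarrow0$, Markov's inequality shows that (1.1) has no collision for almost every starting point. Moreover the regularised laws converge to $F_t$ in $L^1$.

By lower semicontinuity, it suffices to prove the upper bounds in Theorem 2.4 for the regularised system, uniformly in $\eta\le\eta_N$. Here $\eta_N\le N^{-2}$ is chosen so that $\|\omega-\omega^\eta\|_{L^1}\le1/N$. The lower bound in (3) is part of Proposition 2.3.

The functions $\omega^\eta\asymp\min(\omega,1/\eta)$ satisfy $|x||\nabla\omega^\eta|\le C\omega^\eta$ and have the doubling property used for (2.6). Decreasing $\delta$ if necessary, (2.7) holds for them as well. The proofs of Section 2.2 apply with uniform constants. *From now on we drop the index $\eta$*, so that $F$ and $\omega$ are smooth and positive.

Write (1.2) as $\partial_t\mu=\operatorname{div}(\mu v)$, where $v$ is the smooth field $\nabla\log\mu+\nabla g*\mu$ formed with the original potential. Set
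$$h=F/M,\qquad J_i=\nabla_i\log h,\qquad I=\mathbb E\sum_i|J_i|^2,\qquad k_t(x,y)=-\nabla\omega(x-y)\cdot(v(x)-v(y)).$$
Then $|k_t|\le C\omega$. The Fokker–Planck equation is
$$\partial_tF=\sum_i\operatorname{div}_i\big(F(J_i+v(x_i)+r_i)\big),\qquad r_i=\nabla(g-\omega)*(\mu^N-\mu)(x_i)+O(1/N).\tag{3.1}$$
The $r_i$ are bounded, and (2.4) gives $\mathbb E|r|^2\le C(1+[F]_1)$, where $|r|^2=\sum_i|r_i|^2$.

Since $\mu$ is transported by $-v$, centring a kernel commutes with $\partial_t-v(x)\cdot\nabla_x-v(y)\cdot\nabla_y$. Consequently
$$\sum_i\operatorname{div}_i(Mv(x_i))-\partial_tM=M\,U[k_t].$$
For a smooth function $\Upsilon$, integration by parts gives
$$\frac d{dt}\int\Upsilon(h)M=-\int F\,h\Upsilon''(h)\,J\cdot(J+r)+\int\big(h\Upsilon'(h)-\Upsilon(h)\big)M\,U[k_t].\tag{3.2}$$
With $\Upsilon(h)=h\log h$, this reads $\dot{\mathcal E}=-I-\mathbb E[J\cdot r]+u(k_t)$. We have $\mathcal E(0)=0$, so Proposition 2.2 and Gronwall's lemma give
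$$\sup_{t\le T}\big(|\mathcal E|+[F]_\omega\big)+\int_0^TI\,dt\le C\lambda.\tag{3.3}$$
This proves statement (1).

### 3.2 The case $s<d/2$

Take $\Upsilon(h)=h\log(1+h/K)$, where $K=K(t)\ge3$. Let $\tilde F=Fh/(K+h)$ and $p=\int\tilde F$. Then
$$(h\Upsilon'-\Upsilon)M=-K(\partial_K\Upsilon)M=\tilde F,\qquad h\Upsilon''\le\frac{2h}{K+h}.$$
Thus (3.2) implies
$$\dot{\mathcal E}_K\le Cp\big(1+[\tilde F/p]_\omega\big)-p\,\frac d{dt}\log K.$$
We have $\tilde F/M\le K(1+h/K)$ and $p\log(1/p)\le p\log K+1/K$. Proposition 2.2 therefore gives
$$p\,[\tilde F/p]_\omega\le2\mathcal E_K+Cp\log K+2/K.$$
Choose $\log K(t)=e^{C't}\log K_0$ with $C'$ large. Gronwall's lemma yields
$$\mathcal E_{K(t)}(t)\le C\big(\mathcal E_{K_0}(0)+1/K_0\big).$$
At time zero $h=e^{U[\omega]}$, and $U[\omega]$ is bounded in $L^2(\mu_0^{\otimes N})$. Hence the right-hand side tends to $0$ as $K_0\to\infty$, uniformly in $N$. Since $\mathcal E_K$ decreases with $K$, statement (2) follows.

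### 3.3 Propagation of local equilibrium

From now on $s>d/2$. Let $f$ be a fixed even, bounded, compactly supported function on $\mathbb R^d$ with $|f|\le\kappa V$. By (2.2), (2.12) and (3.3),
$$\Big|\sum_{i\ne j}\mathbb Ef(x_{ij}/a)-\lambda\int\mu_t^2\int f\Big|\le C\kappa\lambda+o(\lambda),\tag{3.4}$$
with $C$ independent of $f$. In particular, for fixed $K$, the expected number of pairs within distance $Ka$ is $O(\lambda)$.

**Lemma 3.1.** *Fix $K$. Let $\xi(x,y)$ be a vector field, bounded uniformly in $N$, supported in $\{|x-y|\le Ka\}$, with $\operatorname{div}_x\xi\in L^\infty$. Put $\Xi_i=\sum_{j\ne i}\iota_{ij}\xi(x_i,x_j)$. For large $N$ this sum has at most one nonzero term, $\mathbb E|\Xi|^2=O(\lambda)$, and*
$$\mathbb E[\Xi\cdot J]=-\sum_{i\ne j}\mathbb E\Big[\iota_{ij}\Big(\operatorname{div}_x\xi(x_i,x_j)-\frac1N\xi(x_i,x_j)\cdot\nabla\omega(x_{ij})\Big)\Big]+o(\lambda/a).$$

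*Proof.* Two particles within $Ka$ of $x_i$ are within $\ell$ of each other, which forces both indicators to vanish. The bound on $\Xi$ follows from the count of close pairs.

Since $\iota_{ij}$ does not depend on $x_i$, integration by parts gives
$$\mathbb E[\Xi_i\cdot J_i]=-\mathbb E[\operatorname{div}_i\Xi_i+\Xi_i\cdot\nabla_i\log M].$$
If $\iota_{ij}=1$ and $|x_{ij}|\le Ka$, then
$$\frac1N\sum_{l\ne i,j}|\nabla\omega(x_{il})|\le\frac C{N\ell^{s+1}}\sum_{l\ne i,j}\zeta(x_{jl})\le\frac C{aL^{s+1}}.$$
On this event, therefore, $\nabla_i\log M=-\frac1N\nabla\omega(x_{ij})+o(1/a)$. Summing over the close pairs completes the proof. ∎

Integration by parts gives $\frac d{dt}P(\omega)=-e(k_t)$. Hence
$$\dot{\mathcal D}=-I-\mathbb E[J\cdot r]+u(k_t)-e(k_t).\tag{3.5}$$

**Lemma 3.2.** *Uniformly on $[0,T]$, $\ \dot{\mathcal D}\le C\mathcal D+o(\lambda)$.*

*Proof.* Fix $\kappa>0$ and write $x=y+\varrho n$ with $|n|=1$. For small $\sigma$ and $K>2/\sigma$, set
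$$q=k_t\mathbf 1_{\sigma a\le\varrho\le a/\sigma}-b(y,n)\mathbf 1_{Ka/2\le\varrho\le Ka}.$$
The function $b$ is chosen so that $\int_0^{Ka}q\,e^{-\omega/N}\varrho^{d-1}d\varrho=0$ on each ray. Then $|b|\le C_\sigma NK^{-d}$ and
$$Q(k_t-q)\le\big(C\sigma^d+C\sigma^{2s-d}+C_\sigma K^{-d}\big)\lambda.$$
Choose $\sigma$ and then $K$ so that $Q(k_t-q)\le\kappa\lambda$ and $|b|\le\omega$ on its annulus. This is possible because $s<d$. In particular $|q|\le C\omega$, with $C$ independent of $\kappa$.

Let $q^{\rm s}$ be the symmetrisation of $q$. Applying (2.11) to a fixed multiple of $k_t-q^{\rm s}$ gives
$$|(u-e)(k_t-q^{\rm s})|\le C\mathcal D+C\kappa\lambda+o(\lambda).$$
The choice of $b$ and the smoothness of $\mu$ give $N\iint q\,e^{-\omega/N}d\mu^{\otimes2}=o(\lambda)$. By (2.2) and (2.12),
$$(u-e)(q^{\rm s})=\frac1{2N}\sum_{i\ne j}\mathbb Eq(x_i,x_j)+o(\lambda).$$
Crowded pairs contribute at most $C\mathcal T$ to this sum. For the other pairs, apply Lemma 3.1 to
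$$\xi=\frac n{Na}\,e^{\omega/N}\varrho^{1-d}\int_0^\varrho q\,e^{-\omega/N}(\varrho')^{d-1}d\varrho'.$$
This field is bounded by $C_\kappa$ and supported in $\{\sigma a\le\varrho\le Ka\}$. Integration by parts along rays shows that
$$\operatorname{div}_x\xi-\xi\cdot\nabla\omega/N=q/(Na).$$
The remaining pairs thus contribute at most $C_\kappa a\sqrt{\lambda I}+o(\lambda)\le I/2+o(\lambda)$.

Finally, $|\mathbb E[J\cdot r]|\le I/2+C(1+[F]_1)$. Combining (3.5) with (2.10), we obtain $\dot{\mathcal D}\le C\mathcal D+C\kappa\lambda+o(\lambda)$. The constant $C$ does not depend on $\kappa$, which was arbitrary. ∎

### 3.4 The initial layer

At time zero, $\mathcal D(0)=P(\omega)$ is of order $\lambda$. To show that this amount is dissipated, we construct a test function from the two-body problem. Let $\mathcal A=\Delta-\nabla V\cdot\nabla$ on $\mathbb R^d\setminus\{0\}$.

**Lemma 3.3.** *For every $\kappa>0$ there exist $\tau_1,K>0$, a smooth function $\psi(\tau,z)\ge0$ on $[0,\tau_1]\times\mathbb R^d$, and a bounded function $R(z)\ge0$ with the following properties. Both are radial and supported in $\{|z|\le K\}$, the function $\psi$ is constant near $z=0$, and*
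$$\partial_\tau\psi-2\mathcal A\psi-2|\nabla\psi|^2\ge-R,\qquad\tau_1R\le\kappa V,\qquad\tau_1\int R\le\kappa,$$
$$\psi(\tau_1,\cdot)\le\kappa V,\qquad\int\psi(0,\cdot)-\int\psi(\tau_1,\cdot)\ge\int\Theta(V)-\kappa.$$

*Proof.* By monotone convergence, there is a radial $\psi_*\in C_c^\infty(\mathbb R^d\setminus\{0\})$ with $0\le\psi_*\le V$ and
$$\int\big[\psi_*-(e^{\psi_*}-1)e^{-V}\big]\ge\int\Theta(V)-\kappa/2.$$
Let $f$ be the minimal nonnegative solution of $\partial_\tau f=2\mathcal Af$ with $f(0)=e^{\psi_*}-1$. It is smooth, radial and bounded, and $\int fe^{-V}$ is nonincreasing.

The semigroup is symmetric on $L^2(e^{-V})$. Its generator has trivial kernel, since no nonzero locally constant function lies in this space. Hence $f(\tau)\to0$ in $L^2(e^{-V})$ as $\tau\to\infty$, and locally uniformly away from $0$ by interior estimates.

For large $|z|$, extend $f$ by zero to negative times on the ball of radius $|z|/2$ around $z$. The parabolic mean-value inequality at that scale gives $f(\tau,z)\le C|z|^{-d}$, uniformly in $\tau$. It follows that
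$$\sup_z f(\tau,z)/V(z)\to0,\qquad\int f(\tau)(1-e^{-V})\to0.$$
Fix $\tau_1$ so that both quantities are at most $\kappa/4$. On $[0,\tau_1]$, the functions $f$ and $\nabla f$ decay faster than any power at infinity, because the drift is bounded outside the unit ball.

Let $\chi$ be a radial cutoff equal to $1$ on $\{|z|\le1/2\}$ and supported in the unit ball. Set
$$\tilde f=f\,\chi(\cdot/K)+\epsilon'V\chi.$$
The function $\mathcal AV=\Delta V-|\nabla V|^2$ is bounded above near $0$. For large $K$ we therefore have $(\partial_\tau-2\mathcal A)\tilde f\ge-R$, where
$$R=C\epsilon'\mathbf 1_{|z|\le1}+K^{-d-1}\mathbf 1_{K/2\le|z|\le K}.$$
With $f_*=1+\sup f$ and $\Lambda$ as in Section 3.1, define $e^\psi=1+f_*\Lambda(\tilde f/f_*)$. Then $\psi$ is constant near $0$. Concavity gives $(\partial_\tau-2\mathcal A)e^\psi\ge-R$, which implies the differential inequality because $e^\psi\ge1$.

Finally, $\psi(0)\ge\psi_*$ and $\psi(\tau_1)\le f(\tau_1)+\epsilon'V\chi$. The remaining claims follow by taking $K$ large and $\epsilon'$ small. ∎

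**Lemma 3.4.** *With $\tau_1$ as above, $\mathcal D(\tau_1a^2)\le C\kappa\lambda+o(\lambda)$, where $C$ does not depend on $\kappa$.*

*Proof.* Put $t_1=\tau_1a^2$ and $\psi_{ij}=\psi(t/a^2,x_{ij}/a)$, with the same convention for derivatives of $\psi$. Let $n_i=\sum_{j\ne i}\chi(x_{ij}/2Ka)$. Take a smooth $\vartheta$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
$$\Psi=\frac12\sum_i\vartheta(n_i)\sum_{j\ne i}\psi_{ij},\qquad\Xi_i=\sum_{j\ne i}\iota_{ij}(\nabla\psi)_{ij}.$$
A set of diameter $Ka$ contains at most two particles with $n_i<2$. Hence $a\nabla_i\Psi$ and $\vartheta(n_i)\sum_j(\partial_\tau\psi)_{ij}$ are bounded uniformly in $N$. Both vanish if $i$ has no neighbour within $2Ka$.

Unless $i$ is the first entry of a crowded pair, these two quantities equal $\Xi_i$ and $\sum_j\iota_{ij}(\partial_\tau\psi)_{ij}$ respectively. By (2.10), the expected number of exceptional indices is at most $\mathcal N=o(\lambda)$.

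Test (3.1) against $\Psi$ on $[0,t_1]$. The terms with $v$ and $r$ contribute $O(a\lambda)$. By Cauchy–Schwarz and (3.3), replacing $\nabla\Psi$ by $\Xi/a$ costs $o(\lambda)$. Thus
$$\frac1a\int_0^{t_1}\mathbb E[\Xi\cdot J]\,dt=\mathbb E\Psi(0)-\mathbb E\Psi(t_1)+\frac1{2a^2}\int_0^{t_1}\sum_{i\ne j}\mathbb E\big[\iota_{ij}(\partial_\tau\psi)_{ij}\big]dt+o(\lambda).$$
On the support of $\nabla\psi$ we have $\nabla\omega(az)/N=\nabla V(z)/a$ for large $N$. Lemma 3.1 gives a second expression for the same integral:
$$\frac1a\int_0^{t_1}\mathbb E[\Xi\cdot J]\,dt=-\frac1{a^2}\int_0^{t_1}\sum_{i\ne j}\mathbb E\big[\iota_{ij}(\mathcal A\psi)_{ij}\big]dt+o(\lambda).$$
Add the two identities and use
$$I\ge\frac2a\mathbb E[\Xi\cdot J]-\frac1{a^2}\mathbb E|\Xi|^2,\qquad|\Xi|^2=\sum_{i\ne j}\iota_{ij}|\nabla\psi|^2_{ij}.$$
The differential inequality in Lemma 3.3, together with (3.4) for $R$, yields
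$$\int_0^{t_1}I\,dt\ge\mathbb E\Psi(0)-\mathbb E\Psi(t_1)-C\kappa\lambda-o(\lambda).$$
By independence at time zero, and by (3.4) at time $t_1$,
$$\mathbb E\Psi(0)=\frac\lambda2\int\mu_0^2\int\psi(0,\cdot)+o(\lambda),\qquad \mathbb E\Psi(t_1)\le\frac\lambda2\int\mu_0^2\int\psi(\tau_1,\cdot)+C\kappa\lambda+o(\lambda).$$
Lemma 3.3 and (2.9) now give
$$\int_0^{t_1}I\,dt\ge\mathcal D(0)-C\kappa\lambda-o(\lambda).$$
By (3.3), the other terms in (3.5) integrate to $o(\lambda)$ on $[0,t_1]$. This proves the lemma. ∎

Fix $t>0$. For large $N$ we have $\tau_1a^2<t$, so Lemmas 3.2 and 3.4 give
$$\limsup_{N\to\infty}\mathcal D(t)/\lambda\le Ce^{CT}\kappa.$$
Letting $\kappa\to0$ proves statement (3) and completes the proof of Theorem 2.4. ∎

## References

1. D. Bresch, P.-E. Jabin, Z. Wang, Mean field limit and quantitative estimates with singular attractive kernels, *Duke Math. J.* 172 (2023).
2. M. Bruna, S. J. Chapman, M. Robinson, Diffusion of particles with short-range interactions, *SIAM J. Appl. Math.* 77 (2017).
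3. J.-F. Chassagneux, L. Szpruch, A. Tse, Weak quantitative propagation of chaos via differential calculus on the space of measures, *Ann. Appl. Probab.* 32 (2022).
4. A. Chodron de Courcel, M. Rosenzweig, S. Serfaty, Sharp uniform-in-time mean-field convergence for singular periodic Riesz flows, *Ann. Inst. H. Poincaré C* 42 (2025).
5. M. Rosenzweig, Commutators, mean-field, and supercritical mean-field limits for Coulomb/Riesz gases, arXiv:2603.02169 (a survey of the estimates in [9, 13]).
6. F. Delarue, A. Tse, Uniform in time weak propagation of chaos on the torus, *Ann. Inst. H. Poincaré Probab. Statist.* 61 (2025).
7. M. G. Delgadino, R. S. Gvalani, Sharp mean-field estimates for the repulsive log gas in any dimension, preprint (2025).
8. M. Duerinckx, P.-E. Jabin, Correlation estimates for Brownian particles with singular interactions, preprint (2025); Approximate Liouville flow method for mean field, arXiv:2612.40996.
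9. E. Hess-Childs, M. Rosenzweig, S. Serfaty, A sharp commutator estimate for all Riesz modulated energies, preprint (2025).
10. P.-E. Jabin, Z. Wang, Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels, *Invent. Math.* 214 (2018).
11. D. Lacker, Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions, *Probab. Math. Phys.* 4 (2023).
12. T. S. Lim, Y. Lu, J. Nolen, Quantitative propagation of chaos in a bimolecular chemical reaction-diffusion model, *SIAM J. Math. Anal.* 52 (2020).
13. M. Rosenzweig, S. Serfaty, Sharp commutator estimates of all order for Coulomb and Riesz modulated energies, preprint (2024).
14. E. Sandier, S. Serfaty, Gamma-convergence of gradient flows with applications to Ginzburg–Landau, *Comm. Pure Appl. Math.* 57 (2004).
15. M. Arnese, D. Lacker, Sharp propagation of chaos for mean field Langevin dynamics, control, and games, arXiv:2603.10988.
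16. S. Serfaty, Mean field limit for Coulomb-type flows, with an appendix by M. Duerinckx and S. Serfaty, *Duke Math. J.* 169 (2020).
17. S. R. S. Varadhan, Scaling limits for interacting diffusions, *Comm. Math. Phys.* 135 (1991).
18. Z. Wang, X. Zhao, R. Zhu, Gaussian fluctuations for interacting particle systems with singular kernels, *Arch. Ration. Mech. Anal.* 247 (2023).
19. H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg–Landau models, *Lett. Math. Phys.* 22 (1991).
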